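# Mating polynomials with one free critical point: a complete criterion in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide which pairs of postcritically finite polynomials of degree $d\ge3$ are mateable, when each has all but at most one of its critical points fixed (counted with multiplicity). The criterion is a finite condition on external angles, and is the higher-degree counterpart of the Rees–Shishikura–Tan theorem. The case $d=3$ proves Sharland's conjecture on conjugate and complementary limbs. We also prove that, for any Thurston map with at most two non-fixed critical points, every irreducible obstruction contains a Levy cycle.

## 1. Introduction

Let $f,g$ be monic postcritically finite polynomials of degree $d$. Glue their planes along the circles at infinity, so that the ray of angle $t$ for $f$ meets the ray of angle $-t$ for $g$. This gives a branched covering $F$ of the sphere, the *formal mating*. It acts on the equator $\mathbb T=\mathbb R/\mathbb Z$ by $\sigma(t)=dt$.

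Let $R_t$ be the closed arc formed by these two rays. A *ray class* is a component of the graph whose edges are the $R_t$ and whose vertices are their landing points. A *loop* is a cycle in this graph. The pair is *mateable* if collapsing the ray classes gives a sphere on which the induced map is conjugate to a rational map.

### Previous results

By Rees, Shishikura and Tan [T1, Sh], two postcritically finite quadratic polynomials are mateable if and only if they are not in conjugate limbs of the Mandelbrot set. Tan's method also treats unicritical pairs. The known results in higher degree are partial; see also [BE].

- Tan [T2] treated the cubic matings arising from Newton's method, where one polynomial is critically fixed.
- Shishikura and Tan [ST] studied another cubic family and found an obstructed mating with no Levy cycle.
- Park [P] reduced mateability to the absence of Levy cycles when one polynomial has zero core entropy. Luo [L, Theorem A.1] gave a criterion when one has a simplicial Hubbard tree.
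- Sharland studied Milnor's curve $\mathcal S_1$ of cubics with a fixed critical point. He showed that obstructions contain Levy cycles [S1], and that maps in conjugate or *complementary* limbs are not mateable [S2]. He conjectured the converse [S2, Conjecture 4.3], and proved it when one limb is a single point.

### New results

Let $\mathcal F_d$ be the set of monic postcritically finite polynomials of degree $d$ for which at least $d-2$ of the $d-1$ finite critical points, counted with multiplicity, are fixed. The non-fixed critical point, if there is one, is called *free* and is denoted $c_f$. Thus $\mathcal F_2$ consists of all postcritically finite quadratics, and $\mathcal F_3$ is the postcritically finite part of $\mathcal S_1$, up to translation.

The criterion uses the following data, justified in Section 4. An angle, or its ray class, is *prefixed* if some iterate of the angle is fixed by $\sigma$.

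For $f\in\mathcal F_d$ with $d\ge3$, let $Z_f$ be the union of the closed fixed internal rays and the landing points of the fixed external rays. It is a forest with one or two components. If there are two, exactly one of them, $S_f$, receives as many fixed external rays as it has edges. Call this number $e_f-1$. Let $S_f^\infty$ be the union over $n$ of the component of $f^{-n}(S_f)$ containing $S_f$.

Call $f$ *rooted* if $Z_f$ has two components and $c_f\notin S_f^\infty$. In that case let $A_f$ be the closure of the set of angles landing on $S_f^\infty$. It has a unique longest gap $(x_f,y_f)$. The rays of the *root pair* $\{x_f,y_f\}$ land together, either at $c_f$ or at a periodic point. Let $\Theta_f$ be the union of the forward orbits of $x_f$ and $y_f$. In $\mathcal S_1$, the root pair bounds the critical limb.

**Theorem A.** *Let $d\ge3$ and $f,g\in\mathcal F_d$. The following are equivalent.*

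1. *$f$ and $g$ are mateable.*
2. *Collapsing the ray classes gives a sphere.*
3. *No ray class contains a loop.*
4. *None of the following holds.*
   - *(a) The class of a fixed ray contains a loop, or $c_f$ and $c_g$ lie in one prefixed class that contains a loop.*
   - *(b) (Conjugate limbs.) Both maps are rooted, and $\{x_f,y_f\}=-\{x_g,y_g\}$.*
   - *(c) (Complementary limbs.) Both maps are rooted with periodic root pairs, $e_f+e_g=d+1$, and $\Theta_f=-\Theta_g$.*

The multiplicities and arrangement of the fixed critical points are arbitrary, and may differ for $f$ and $g$. Both maps may have positive core entropy.

**Corollary B (Sharland's conjecture).** *Two postcritically finite maps in $\mathcal S_1$ fail to be mateable if and only if they lie in conjugate or complementary limbs.*

**Corollary C.** *Let $d\ge4$, and let $f,g\in\mathcal F_d$ each have a finite fixed point of local degree at least $d-1$. They fail to be mateable if and only if two rays $R_s,R_t$ form a loop.*

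Theorem A combines a classification of loops with the following result, which is not restricted to matings.

**Theorem D.** *Let $F$ be a Thurston map whose non-fixed critical points have total multiplicity at most two. Then every irreducible obstruction of $F$ contains a Levy cycle.*

Levy cycle criteria of this kind were known for quadratic maps (Levy; see [T1]), for cubic maps with three or two fixed critical points [T2, S1], and for critically fixed maps [HP].

## 2. Background

### Polynomials

We use the following standard facts about a postcritically finite polynomial $f$ with filled Julia set $K$ [DH1, GM, M1].

**(P1)** $K$ is connected and locally connected. Each bounded Fatou component is a Jordan domain with a center and internal rays, and $f$ respects these. Critical and postcritical points in such components are centers.

**(P2)** Any $x,y\in K$ are joined by a unique *regulated arc* $[x,y]\subset K$, which meets the closure of each bounded Fatou component within at most two internal rays. Finite connected unions of regulated arcs are trees. If $f$ is locally injective on $[x,y]$, it maps $[x,y]$ homeomorphically onto $[f(x),f(y)]$. A Julia point interior to $[x,y]$ separates $x$ from $y$ in $K$, and so is biaccessible.

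**(P3)** All rays landing at a periodic point are periodic, with the same period. At the end of a fixed internal ray they are fixed.

**(P4)** A sector between two rays landing at a fixed point contains a critical point if its angular width exceeds $1/d$.

The formal mating maps each ray class onto a ray class. By (P3), a *rational* class, meaning one that contains a rational angle, is a finite graph. If such a class $X$ satisfies $F(X)=X$, then $F|_X$ is a homeomorphism and all angles of $X$ are periodic. All angles of a prefixed class are prefixed, and all angles in the class of a fixed ray are fixed.

### Thurston maps

A Thurston map is a postcritically finite, orientation-preserving branched covering of the sphere. Isotopies of curves are relative to its postcritical set.

An *irreducible obstruction* is a multicurve whose Thurston matrix is irreducible with leading eigenvalue at least $1$. A *Levy cycle* is a cyclically indexed multicurve in which each $\gamma_i$ has a degree one preimage isotopic to $\gamma_{i-1}$.

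**(T1)** [DH2; ST, Lemma 3.5] A Thurston map with a fixed critical point and no irreducible obstruction is equivalent to a rational map.

Now suppose no rational class of the formal mating $F$ contains a loop. The *essential mating* $\widehat F$ is the Thurston map obtained by collapsing finitely many rational classes, including all those containing two or more postcritical points, and modifying the map near finitely many rational classes [Sh]. Under this hypothesis we have:

**(T2)** [Sh] If $\widehat F$ is equivalent to a rational map, then $f$ and $g$ are mateable.

**(T3)** [T1, ST]; see [S2, Proposition 2.14]. Each curve of a Levy cycle of $F$ can be isotoped into a small neighborhood of a periodic ray class. That class is a tree, so the postcritical points on one side of the curve all lie in a single class.

## 3. Proof of Theorem D

The first step adapts the innermost disk argument of Berstein and Levy (see [BFH]). The second extends an argument from [S1].

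Let $\Gamma$ be an irreducible obstruction. Let $\Gamma'$ be the set of components of $F^{-1}(\Gamma)$ isotopic to curves of $\Gamma$. By irreducibility, $\Gamma'$ is isotopic to $\Gamma$ with each curve replaced by one or more parallel copies, and every curve of $\Gamma$ has a preimage in $\Gamma'$.

We show that every curve of $\Gamma'$ maps with degree one. Any cycle in the directed graph of the Thurston matrix then gives a Levy cycle.

An *end* is a disk component of $S^2\setminus\Gamma$. The ends correspond bijectively to the disk components of $S^2\setminus\Gamma'$, and corresponding disks contain the same postcritical points. For an end $\Delta$, call a component $B$ of $F^{-1}(\Delta)$ a *fold* if at least two components of $S^2\setminus B$ contain curves of $\Gamma'$.

**Step 1: there is no fold.** Consider pairs $(\gamma',\Delta)$ with $\Delta$ an end, $\gamma'\in\Gamma'$ and $F(\gamma')=\partial\Delta$. Let $B$ be the component of $F^{-1}(\Delta)$ adjacent to $\gamma'$. Since $B$ is not a fold, the side of $\gamma'$ containing $B$ is a disk component of $S^2\setminus\Gamma'$.

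This disk determines the pair, so there are at most as many pairs as ends. Every end occurs in a pair, hence in exactly one. Thus each curve bounding an end has exactly one preimage in $\Gamma'$, and this preimage is isotopic to a curve bounding an end.

By irreducibility, all curves of $\Gamma$ bound ends, and the Thurston matrix is a cyclic permutation matrix weighted by reciprocals of degrees. Its leading eigenvalue is at least $1$, so all the degrees equal one.

**Step 2: there is a fold $B\subset F^{-1}(\Delta)$.** Suppose $B$ contained a fixed critical point. That point lies in $\Delta$, so $B$ would lie in the disk component of $S^2\setminus\Gamma'$ corresponding to $\Delta$. Then $B$ would not be a fold.

Hence $B$ contains $k\le2$ critical points with multiplicity. Since $B$ is not a disk, its degree $\delta$ over $\Delta$ is at least $2$, and $\chi(B)=\delta-k\le0$. Therefore $\delta=k=2$. So $B$ is an annulus containing all non-fixed critical points, and both its boundary curves map with degree one.

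Let $\Sigma_1,\Sigma_2$ be the closed disks complementary to $B$, and let $C_i$ be the set of critical points in $\Sigma_i$. These points are fixed.

*Claim. If $\gamma\in\Gamma$ does not separate $C_1$, then each component of $F^{-1}(\gamma)$ in $\Sigma_1$ has degree one and does not separate $C_1$.*

Cap off $\Sigma_1$ with a disk mapped homeomorphically onto $\overline\Delta$. This gives a branched covering of spheres whose critical points and critical values both form the set $C_1$. The curve $\gamma$ bounds a disk with no critical value of this covering. Its preimages therefore bound disks that map homeomorphically and contain no critical point. This proves the claim.

Suppose some $\gamma'\in\Gamma'$ has degree at least two, say $\gamma'\subset\Sigma_1$. By the claim, $F(\gamma')$ separates $C_1$. Any curve of $\Gamma'$ that separates $C_1$ lies in $\Sigma_1$, so by the claim its image also separates $C_1$. By irreducibility, every curve of $\Gamma$ separates $C_1$. But $\Sigma_2$ contains a curve of $\Gamma'$, which does not. This contradiction completes the proof. ∎

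## 4. Polynomials with one free critical point

Fix $f\in\mathcal F_d$ with $d\ge3$, and write $\zeta(t)$ for the landing point of the ray $t$. A point of $K$ is *tame* if it lies in the Fatou set or is the landing point of a prefixed ray.

The graph of fixed internal rays goes back to Tischler [Ti]. The sets $A_f$ generalize the quadratic invariant gaps of cubic laminations; compare [M2, BOPT].

A fixed critical point of multiplicity $\mu$ has $\mu$ fixed internal rays. Each edge of the forest $Z_f$ joins a fixed critical point to a repelling fixed point. By (P3), each component receives a fixed external ray.

The vertices of $Z_f$ are among the $d$ fixed points of $f$. If $f$ is critically fixed, there are $d-1$ edges, so $Z_f$ is connected. Otherwise there are $d-2$ edges, and one of two cases occurs:

- $f$ is *unsplit*: $Z_f$ is connected;
- $f$ is *split*: $Z_f$ has two components and contains every fixed point.

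### The critical cut

Suppose $f$ has a free critical point $c$, necessarily simple, and put $v=f(c)$. Choose a path $\rho$ from $v$ to infinity as follows. If $v$ is a Julia point, take any external ray landing at $v$. Otherwise take an internal ray from $v$ to a point that is neither preperiodic nor biaccessible, followed by the external ray landing there. Let $\theta$ be the external angle of $\rho$.

The two lifts of $\rho$ at $c$ form a line $\ell$, disjoint from $Z_f$ and from the fixed external rays. Let $\Pi$ be a side of $\ell$. Its open arc of angles $I$ has length $e/d$ for an integer $e$, the *degree* of $\Pi$. The two degrees add up to $d$.

Gluing the two halves of $\ell$ turns $f|_{\overline\Pi}$ into a degree $e$ branched covering of planes. Hence $\Pi$ contains $e-1$ critical points.

We also need a count. Let a component $S$ of $Z_f$ have $m$ edges and receive $n$ fixed rays. Together with these rays it cuts the plane into $n$ *faces*. A face with an edge of $S$ on its boundary has a corner at a critical point, and there are $m$ such corners. With (P4), this gives:

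> (†) If $n=m+1\ge2$, some face is bounded only by two fixed rays with a common landing point. This face contains a critical point, which is not in $S$.

**Lemma 4.1.**

*(i) Suppose $f$ is unsplit. The face containing $c$ is bounded by two consecutive fixed rays that land together. Let $J_f$ be its open arc of angles. Then $\theta\in J_f$, and the arc of the side of $\ell$ containing $Z_f$ contains $\mathbb T\setminus J_f$.*

*(ii) Suppose $f$ is split. The two components lie on opposite sides of $\ell$. They can be labelled $S,S'$, with sides of degrees $e,e'$, so that $S$ receives $e-1$ fixed rays and $S'$ receives $e'$. If $e'\ge2$, the two extreme fixed rays of $S'$ land together.*

*(iii) In the split case, let $[p,p']$ be the regulated arc from $S$ to $S'$ that meets them only at its ends. Then $p,p'$ are fixed and $c\in(p,p')$.*

*Proof.* (i) The face given by (†) must contain $c$, and hence $\ell$. This proves the claims about the rays and the arc. The side containing $Z_f$ has degree $d-1$, so the other side has an arc $(x_0,x_0+1/d)$ with closure in $J_f=(\tau,\tau+\frac1{d-1})$. Thus $0<x_0-\tau<\frac1{d(d-1)}$, and $\theta=\tau+d(x_0-\tau)\in J_f$.

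(ii) and (iii). The ends of the connecting arc are vertices of $Z_f$, and its interior contains no fixed point. Suppose $f$ were locally injective on the arc. Then it would map the arc homeomorphically onto itself. Neither end could be a center, since the arc would then start with a fixed internal ray. So both ends would be repelling, which forces an interior fixed point.

Hence $f$ folds the arc at $c$. The arc meets $\ell$ only at $c$. Its two germs there have the same image, so they lie on opposite sides of $\ell$. The components therefore lie on opposite sides, and have $e-1$ and $e'-1$ edges.

An arc of length $e/d$ contains $e-1$ or $e$ fixed angles. There are $e+e'-1$ fixed angles in all, which gives the labelling. Finally, apply (†) to $S'$. All critical points outside $S'$ lie in the face containing $S$, and this face is bounded by the extreme rays of $S'$. ∎

In the split case, $S=S_f$ and $e=e_f\ge2$.

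For any component $S_*$ of $Z_f$, let $S_*^n$ be the component of $f^{-n}(S_*)$ containing $S_*$. These form an increasing sequence of forward-invariant, finite, tame regulated trees. Let $S_*^\infty$ be their union, and let $A^\circ(S_*)$ be the forward-invariant set of angles landing on it.

**Lemma 4.2.** *Let $\Pi$ be the side containing $S_*$, with arc $I$. Then $f^{-1}(S_*^n)\cap\overline\Pi\subset S_*^{n+1}$. In particular,*
$$t\in I,\quad \sigma(t)\in A^\circ(S_*)\quad\Longrightarrow\quad t\in A^\circ(S_*).$$

*Proof.* All critical values of the glued covering lie in $S_*$, so the preimage of $S_*^n$ under that covering is connected. Since $S_*^n\cap\rho\subset\{v\}$, this preimage is homeomorphic to $f^{-1}(S_*^n)\cap\overline\Pi$. The latter set is therefore connected, and it contains $S_*$. ∎

**Lemma 4.3.** *Suppose $f$ is critically fixed, or split but not rooted. Then all rays in $\sigma^{-1}(0)$ land on one finite, tame, forward-invariant tree.*

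*Proof.* It suffices to find a finite tame tree $T\supset Z_f$ that is forward invariant and contains all critical values. Then $f^{-1}(T)$ is connected and is the required tree. If $f$ is critically fixed, take $T=Z_f$.

Otherwise choose $n$ with $c\in S^{n+1}\setminus S^n$. The arc $[p,v]\subset S^n$ avoids $c$, so $c\in(v,p')$. Thus $f$ maps $[c,p']$ homeomorphically onto the larger arc $[v,p']$.

Put $c_{-1}=v$ and $c_0=c$, and let $c_{k+1}$ be the preimage of $c_k$ in $[c,p']$. These points converge monotonically to a fixed point, which must be $p'$. Since $[c_k,c_{k+1}]$ maps onto $[c_{k-1},c_k]$, induction shows that all these arcs lie in $S^\infty$. So $[c,p']$ is tame, and we take $T=S^{n+1}\cup[c,p']\cup S'$. ∎

**Lemma 4.4.** *Let $f$ be rooted, and write $A^\circ=A^\circ(S)$ and $A=A_f=\overline{A^\circ}$.*

1. *Every point of $A^\circ$ has exactly $e$ preimages in $A^\circ$. The set $A$ is forward invariant, and each of its points has at least $e$ preimages in $A$.*
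2. *For $t\in A$, every point of $[p,\zeta(t)]$ other than $\zeta(t)$ is tame.*
3. *The two ends of any gap of $A$ land together.*
4. *There is a unique gap $H=(x,y)$ of length at least $1/d$. Every other gap is mapped homeomorphically onto $H$ by an iterate of $\sigma$. Either $x,y$ are periodic, or they have the same image and land at $c$. Neither is fixed.*
5. *Let $t\in A$ be non-prefixed, and suppose other rays land at $\zeta(t)$. They all lie on one side of the path formed by $[p,\zeta(t)]$ and the ray $t$. On that side, $t$ bounds a gap of $A$.*

*Proof.* (1) By Lemma 4.2, $v\notin S^\infty$. So $S^\infty$ misses $\rho$ and $\ell$. Hence $A^\circ\subset I$ and $\theta\notin A^\circ$. Now apply Lemma 4.2, and pass to limits for $A$. In particular $A^\circ$ is infinite.

(2) A Julia point interior to this arc separates $p$ from $\zeta(t)$ in $K$. Both lie in the closure of the connected set $S^\infty$, so the separating point belongs to $S^\infty$.

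(3) Let $(s,t)$ be a gap with $\zeta(s)\ne\zeta(t)$. By (2), the arc $[\zeta(s),\zeta(t)]$ contains only countably many Julia points. It therefore passes through the center $u$ of a Fatou component $U$.

The regulated arc between Julia points sufficiently near $\zeta(s)$ and $\zeta(t)$ also passes through $u$, by continuity of the retraction $K\to\overline U$. Choosing these points in $S^\infty$ gives $u\in S^\infty$. Thus $S^\infty$ contains every eventually fixed internal ray of $U$, and so a dense subset of $\partial U$.

Consequently, rays of $A^\circ$ land on both sides of the line formed by $[\zeta(s),\zeta(t)]$ and the rays $s,t$. This contradicts the assumption that $(s,t)$ is a gap.

(4) Let $H=(x,y)$ be the gap containing $\mathbb T\setminus\overline I=(x_0,y_0)$. By Lemma 4.2, an open arc in $I$ that misses $A$ has an image that misses $A$. So every other gap has length less than $1/d$ and maps homeomorphically onto a gap. Since lengths are multiplied by $d$, it eventually maps onto $H$.

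If $H=(x_0,y_0)$, its ends have the same image. By (3) and the construction of $\ell$, they land at $c$.

Otherwise, the images of $(x,x_0)$ and $(y_0,y)$ miss $A^\circ$, and so does $\theta$. Hence $(\sigma x,\sigma y)$ is a gap, of length $d|H|-e'$. It eventually maps onto $H$, so $x,y$ are periodic.

If one of $x,y$ were fixed, this last gap would be $H$ itself. Then both ends would be fixed and $|H|=e'/(d-1)$, so $H$ would contain only $e'-1$ fixed angles. But it contains the $e'$ fixed angles of $S'$.

(5) The point $\zeta(t)$ is not in $S^\infty$. So $S^\infty$ lies in one sector between adjacent rays at $\zeta(t)$, and this sector contains $[p,\zeta(t))$. The set $A$ lies in the closed arc of this sector, so $t$ is an end of that arc. Both assertions follow. ∎

## 5. Two consequences of a loop

From now on, all angles for $g$ are recorded in the equatorial coordinate: its ray of angle $-t$ is called $t$. The minus signs in (b) and (c) then disappear. A point of the sphere is *tame* if it lies in no non-prefixed ray class. This agrees with the earlier definition.

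Throughout this section we assume:

> **(H)** Some non-prefixed rational class $X_0$ contains a loop.

**Lemma 5.1.** *For each fixed point $z$ on the equator, there is a non-prefixed rational class $X$ such that $F^{-1}(X)$ separates two points of $F^{-1}(z)$.*

*Proof.* Put $X_j=F^j(X_0)$ and $P_n=F^{-n}(z)$. No $X_j$ meets any $P_n$. If some $X_j$ separates $P_1$, take $X=X_{j+1}$.

Suppose none does. We show by induction on $n$ that no $X_j$ separates $P_n$. Assume $P_n$ lies in one component $W$ of $S^2\setminus X_{j+1}$. Then $P_{n+1}\subset F^{-1}(W)$. Each component of $F^{-1}(W)$ misses $X_j$ and contains a point of $P_1$. Hence $X_j$ does not separate $P_{n+1}$.

But the sets $P_n$ increase to a dense subset of the equator, and both sides of a loop in $X_0$ contain equatorial intervals. This is a contradiction. ∎

**Corollary 5.2.** *No finite connected tame graph $Y$ with $F(Y)\subset Y$ contains a full fibre $\sigma^{-1}(t)$.*

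*Proof.* Each component of $F^{-1}(Y)$ maps onto $Y$, and so contains a preimage of $t$. Since $\sigma^{-1}(t)\subset Y\subset F^{-1}(Y)$, the set $F^{-1}(Y)$ would be connected.

The angle $t$ is prefixed, so $Y$ contains a fixed point $z$ of the equator. Then $F^{-1}(z)$ lies in the connected tame set $F^{-1}(Y)$, contrary to Lemma 5.1. ∎

**Lemma 5.3.** *If all fixed points of $F$ are tame, then some non-prefixed rational class separates two of them.*

*Proof.* We use the argument principle. Place a point of the sphere at $\infty$. Let $\Delta$ be a bounded Jordan domain with no fixed point in its closure and no pole on its boundary. Then the winding number of $F(w)-w$ along $\partial\Delta$ is minus the number of poles in $\Delta$.

Take $z$ and $X$ as in Lemma 5.1.

*Case 1: $F(X)=X$.* The map $F|_X$ is a graph automorphism with no fixed point, and it preserves the cyclic order of edges at vertices. It extends to an orientation-preserving homeomorphism $h$ of the sphere that permutes the faces of $X$. No vertex or edge is invariant, so the Hopf trace formula gives exactly two invariant faces $\Phi_1,\Phi_2$.

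The component of $S^2\setminus\overline{\Phi_1}$ containing $\Phi_2$ is an $h$-invariant Jordan domain, bounded by a loop $\gamma\subset X$. Place $\infty$ on either side of $\gamma$. Since $h$ preserves the other side, $F(w)-w=h(w)-w$ has winding number $1$ along $\gamma$. That side therefore contains a fixed point of $F$. Thus both sides do.

*Case 2: $F(X)\ne X$.* Then $X\cap F^{-1}(X)=\varnothing$. Place $z$ at $\infty$. Let $W$ be the face of $X$ containing $z$, and let $W'$ be the component of $F^{-1}(W)$ containing $z$. By Lemma 5.1, some component $C$ of $S^2\setminus W'$ contains a pole. Its boundary is connected and lies in $F^{-1}(X)$, hence in a single class $X'$.

Take a Jordan curve $\gamma\subset W$ cutting off a thin collar of $\partial W$. It has a preimage $\gamma'\subset W'$ cutting off a thin collar of $C$. Let $\Delta$ and $\Delta'\supset C$ be the bounded domains they enclose. For thin enough collars, $\gamma$ and $\gamma'$ are disjoint and $\overline{\Delta'}\setminus C$ contains no fixed point. The covering $\gamma'\to\gamma$ has degree $k>0$ for the boundary orientations.

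The winding number of $F(w)-w$ along $\gamma'$ is
$$0\ \text{ if }\Delta\cap\Delta'=\varnothing,\qquad 1\ \text{ if }\Delta\subset\Delta',\qquad k\ \text{ if }\Delta'\subset\Delta.$$
It is never negative, although $\Delta'$ contains a pole. So $C$ contains a fixed point, and $X'$ separates this point from $z$. ∎

## 6. Classification of loops

**Lemma 6.1.** *Suppose a prefixed class contains a loop, but no class of a fixed ray does. Then $c_f$ and $c_g$ lie in a prefixed class $X'$ containing a loop. This class maps with degree two onto a tree $X$, and an iterate of $F$ maps $X$ homeomorphically onto the class of a fixed ray.*

*Proof.* Let $X'$ be the last class with a loop in the forward orbit of the given class. Suppose it maps with degree $\delta$ onto the tree $X$ and contains $k\le2$ critical points. Then $\chi(X')=\delta-k\le0$. So $k\ge1$, hence $\delta\ge2$, and therefore $\delta=k=2$. The later classes are trees with no critical point, and map homeomorphically. ∎

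**Proposition 6.2.** *If a rational class contains a loop, then (a), (b) or (c) holds.*

*Proof.* Assume (a) fails. By Lemma 6.1, no prefixed class contains a loop, so (H) holds.

Let $Z$ be the union of $Z_f$, $Z_g$ and the fixed rays $R_t$. Given a component of $Z$, enlarge each of its trees $S_*$ to $S_*^n$ and add the rays landing on these trees. The resulting graph is finite, connected, tame and forward invariant. Corollary 5.2 gives:

> (∗) The union of the sets $A^\circ(S_*)$, over the trees in one component of $Z$, contains no full fibre of $\sigma$.

**Step 1: both maps are rooted.** Apply Corollary 5.2 to the tree of Lemma 4.3 together with its rays. This shows that each of $f,g$ is rooted or unsplit.

Suppose, by symmetry, that $g$ is unsplit, and put $J=J_g$. All fixed rays land on the tree $Z_g$, so $Z$ is connected. By Lemmas 4.1(i) and 4.2, $A^\circ(Z_g)$ contains every prefixed angle whose orbit avoids $J$.

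We claim that $J$ meets $A^\circ(S_*)$ for some component $S_*$ of $Z_f$. Note that each angle outside $J$ has exactly one preimage in $J$. There are three cases.

- *$f$ is unsplit.* Then $J_f\ne J$, since otherwise two fixed rays form a loop. By Lemma 4.2, $A^\circ(Z_f)$ contains the preimage in $J$ of any fixed angle.
- *$f$ is rooted and both ends of $J$ land on one component $S_*$.* The arc of the other side of $\ell$ contains a fixed angle, so it is not inside $J$. Hence $J$ lies in the arc of $S_*$. Lemma 4.2 applies to the preimage in $J$ of an end of $J$.
- *$f$ is rooted and the ends of $J$ land on different components.* One end lies in $A_f$. If $J$ missed $A^\circ(S_f)$, it would lie in a gap of length greater than $1/d$ with a fixed end. This contradicts Lemma 4.4(4).

Take an angle in $J\cap A^\circ(S_*)$, and let $t'$ be the last point of its orbit in $J$. Then $t'\in A^\circ(S_*)$. The other preimages of $\sigma(t')$ have orbits avoiding $J$, so they lie in $A^\circ(Z_g)$. This contradicts (∗).

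**Step 2: $Z$ has two components.** Both maps are split, so all fixed points of $F$ lie in $Z$. By Lemma 5.3, a non-prefixed rational class $X$ separates two of them. In particular $Z$ is disconnected.

Each of the four trees $S_f,S_f',S_g,S_g'$ receives a fixed ray. Hence $Z=Z_1\sqcup Z_2$, where each $Z_i$ consists of one tree of $f$, one tree of $g$, and the fixed rays they share. The class $X$ separates $Z_1$ from $Z_2$. Say $S_f\subset Z_1$.

**Step 3: if $S_g\subset Z_1$, then (b) holds.** The trees $S_f'$ and $S_g'$ receive the same fixed rays. If there were at least two, the extreme ones would form a loop by Lemma 4.1(ii). So there is only one, and $e_f=e_g=d-1$.

The sets $A^\circ(S_f)$ and $A^\circ(S_g)$ contain the same fixed angles. Suppose $t\in A^\circ(S_f)$ and $\sigma(t)\in A^\circ(S_g)$. By Lemma 4.4(1), $\sigma(t)$ has $d-1$ preimages in $A^\circ(S_g)$. By (∗), $t$ is one of them.

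Induction on the preperiod gives $A^\circ(S_f)\subset A^\circ(S_g)$, and the reverse inclusion is symmetric. Thus $A_f=A_g$, and the root pairs agree.

**Step 4: if $S_g\subset Z_2$, then (c) holds.** Counting fixed rays gives $(e_f-1)+(e_g-1)=d-1$, that is,
$$e_f+e_g=d+1.$$

Suppose $u\in A_f$ and $u+\varepsilon\in A_g$, with $\varepsilon$ real. Among the $d$ preimages $u'$ of $u$, at least $e_f$ lie in $A_f$, and at least $e_g$ satisfy $u'+\varepsilon/d\in A_g$. So some $u'$ has both properties.

We may start with $\varepsilon$ of either sign, since it can be changed by an integer. Iterating and taking limit points gives $t^+,t^-\in A_f\cap A_g$ with the following properties, in a local coordinate on the circle:

- arbitrarily near $t^+$ there are $u\in A_f$ and $w\in A_g$ with $u<w$;
- arbitrarily near $t^-$ there are $u\in A_f$ and $w\in A_g$ with $w<u$.

For any $t\in A_f\cap A_g$, consider the arc
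$$L_t=[p_f,\zeta_f(t)]\cup R_t\cup[\zeta_g(t),p_g],$$
where $p_f\in S_f$ and $p_g\in S_g$ are as in Lemma 4.1(iii). It joins $Z_1$ to $Z_2$, so it meets $X$. By Lemma 4.4(2), $L_t\cap X=R_t$. The same holds for $\sigma(t)$. Hence $F(X)=X$, and $t$ is periodic and non-prefixed.

Other edges of $X$ must attach to $R_t$ from both sides of $L_t$. Otherwise we could push $L_t$ off $X$ while keeping its endpoints. By Lemma 4.4(5), the edges at $\zeta_f(t)$ lie on one side and those at $\zeta_g(t)$ lie on the other. So $t$ is of one of two types:

1. $t$ is the initial point of a gap of $A_f$ and the terminal point of a gap of $A_g$;
2. $t$ is the terminal point of a gap of $A_f$ and the initial point of a gap of $A_g$.

Near a point of type 1, all $u\in A_f$ and $w\in A_g$ satisfy $u\le t\le w$. So $t^-$ is of type 2, and likewise $t^+$ is of type 1.

By Lemma 4.4(4), the cycle of $t^+$ contains the initial point of the longest gap of $A_f$ and the terminal point of the longest gap of $A_g$. The cycle of $t^-$ contains the other two ends. Hence both root pairs are periodic, and $\Theta_f$ and $\Theta_g$ both equal the union of these two cycles. ∎

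## 7. Proofs of the main results

### Proof of Theorem A

$(1)\Rightarrow(2)$ holds by definition.

$(2)\Rightarrow(3)$. If the quotient is a sphere, every class $X$ is closed. Suppose $X$ contains a loop. Both sides of the loop contain rational and irrational angles, and hence points outside $X$. So $S^2\setminus X$ is disconnected. Its components are open and saturated, so the image of $X$ is a cut point of the quotient. This is impossible.

$(3)\Rightarrow(4)$. Conditions (a) and (b) give loops directly. Under (c), the rays $R_t$ with $t\in\Theta_f$ form a finite graph in which every vertex has valence at least two. Such a graph contains a loop, as observed in [S2].

$(4)\Rightarrow(1)$. By Proposition 6.2, no rational class contains a loop, so $\widehat F$ is defined. It has degree $d$, and its fixed critical points have total multiplicity at least $2d-4>0$. Thus Theorem D applies to it.

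Suppose $\widehat F$ has an irreducible obstruction. Then it has a Levy cycle. Choose its curves away from the finitely many trees involved in constructing $\widehat F$ and their images. They lift to a Levy cycle of $F$. By (T3), the postcritical points on one side of each lifted curve lie in a single class, and so become one point for $\widehat F$. The original curves are then peripheral, a contradiction.

By (T1) and (T2), $f$ and $g$ are mateable. ∎

For the corollaries we simplify condition (a).

**Lemma 7.1.** *Let $d\ge3$, and suppose $f$ and $g$ each have a finite fixed point of local degree at least $d-1$. If (a) holds, then either two fixed rays form a loop, or two rays with the same image join $c_f$ to $c_g$.*

*Proof.* For each polynomial, the fixed internal rays of that point land at $d-2$ or more distinct points, and each of these receives a fixed external ray. So at most one pair of fixed rays lands together. The class of a fixed ray is therefore a loop of two rays or a path of at most three.

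Assume no two fixed rays form a loop, and take $X'\to X$ from Lemma 6.1. The path in $X$ from $f(c_f)$ to $g(c_g)$ has one or three edges. If it has one, the two preimages of that edge in $X'$ join $c_f$ to $c_g$.

Suppose it has three. Then each polynomial has a pair of fixed rays landing together, so both are unsplit, and $J_f\ne J_g$. By Lemma 4.1(i), the first angle of the path lies in $J_f$ and the last in $J_g$. In particular none of its angles is fixed.

For an unsplit polynomial, two non-fixed rays that land together lie in the same face. So all three angles lie between the same two consecutive fixed angles. This contradicts $J_f\ne J_g$. ∎

### Proof of Corollary C

A loop prevents mating by Theorem A. Conversely, (a) gives a loop of two rays by Lemma 7.1, and (b) gives one directly. A rooted map in this family has $e_f=d-1$. So (c) would require $2(d-1)=d+1$, that is, $d=3$. ∎

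### Proof of Corollary B

Recall the terminology of [S2]. For maps in a limb $\mathcal L$ with periodic internal argument, the boundary of the marked immediate basin contains a unique cycle of biaccessible points. Each of these points receives two rays, and their angles form the set $\Theta(\mathcal L)$. Two such limbs are conjugate or complementary exactly when $\Theta(\mathcal L)=-\Theta(\mathcal L')$, in the polynomials' own angles.

Sharland proved that maps in conjugate or complementary limbs are not mateable. Conversely, suppose $f,g\in\mathcal S_1$ are postcritically finite and not mateable. By Theorem A and Lemmas 4.4(4) and 7.1, one of three cases occurs.

*The rays $0$ and $1/2$ form a loop.* For each map, the fixed point on the boundary of the marked basin is then biaccessible. Both limbs have $\Theta=\{0,1/2\}$, so they are conjugate or complementary.

*Both maps are rooted with periodic root pairs, and $\Theta_f=\Theta_g$ in the equatorial coordinate.* Here $S_f^\infty$ is the union of the closed dyadic internal rays of the marked basin. The root pair therefore lands at a periodic biaccessible point of its boundary, so $\Theta_f$ is Sharland's set for the limb of $f$. The same holds for $g$. The limbs are again conjugate or complementary.

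*Two rays with the same image join $c_f$ to $c_g$.* The third ray with that image, say of angle $\eta$, lands at the cocritical point of $f$. The ray $\eta$ of the complex conjugate polynomial $\bar g$ also lands at its cocritical point. A postcritically finite map in $\mathcal S_1$ with this property is the landing point of the parameter ray of angle $\eta$ ([M2, R]; the same fact is used in [S2, §4.1]). Hence $f=\bar g$, and the limbs are conjugate. ∎
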